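\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Minimum distance of Hermitian three-point\\ and multi-point codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove formulas for the minimum distance of Hermitian codes whose divisor is supported on three or more points. The distance can exceed the order bound, and it depends on the position of the points and on $q$ modulo $3$.
\end{abstract}

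\section{Introduction}
The minimum distance of two-point codes on the Hermitian curve over $\F_{q^2}$ was found by Homma and Kim \cite{HK}. Beelen \cite{Beelen} recovered it in a large range from the order bound. Park \cite{Park} gave a short complete proof by matching the shift bound with products of lines and conics. Much less is known for three or more points. There are lower bounds from pure gaps \cite{CT} and from order bounds \cite{Beelen,DKP}, and Matthews, Skabelund and Wills \cite{MSW} studied the Weierstrass semigroups of triples. Ballico and Ravagnani \cite{BR}, extending the method of Couvreur \cite{Couvreur}, found exact distances of multi-point codes whose minimum weight words are supported on a line. We know of no earlier formula for three-point codes whose distance is larger than the number of points on a line.

Write the divisor of the code as $G\sim K+sH-\sum e_iP_i$, where $K$ is canonical, $H$ is a line section and $0\le e_i\le q$. Let $f=\sum\min\{e_i,s\}$. Apart from one boundary case, Park's main theorem says that $d=s(q+1)-f$ for two points. We extend this to a lower bound for any number of points, and give conditions for equality when $f\le 2s$, an inequality that always holds for two points. Our main results concern the new case $f>2s$, in which the bound usually fails to be sharp because the curves that would attain it cannot meet the Hermitian curve in rational points only. For $q\ge 25s^4$ we find the exact distance for points on a Baer conic and, if $q\equiv5\pmod 6$, for collinear points. In odd characteristic larger than $s^2$ we find it for every triple of points. The precise hypotheses are in Section~\ref{sec:formulas}, and Remark~\ref{rem:open} lists the cases that remain open.\\

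Section~\ref{sec:bound} translates the problem into one about plane curves, and Section~\ref{sec:formulas} contains the formulas. Section~\ref{sec:contact} uses the Weil bound to restrict the contact of these curves with the Hermitian curve. Section~\ref{sec:dist} constructs the extremal curves and proves the formulas. The Appendix compares them with Park's formula and with the order bound.

\section{Admissible curves and a lower bound}\label{sec:bound}
Let $q$ be a power of the prime $p$ and let $X$ be the curve $y^q+y=x^{q+1}$, with origin $P_0$ and point at infinity $P_\infty$. Rational means $\F_{q^2}$-rational, and $\bar a=a^q$. In homogeneous coordinates $X$ is given by $\beta(P,\bar P)=0$, where
\[
\beta((x,y,z),(x',y',z'))=yz'+zy'-xx'.
\]
We have $K\sim(q-2)H$, and the tangent at a rational point $P$ cuts out $(q+1)P$. The group $PGU(3,q)$ is transitive on ordered pairs and on collinear triples of rational points. A \emph{curve} $\Gamma$ is an effective divisor of the plane over $\overline{\F}_q$ that does not contain $X$. Every effective divisor equivalent to $nH$ equals $\Gamma\cdot X$ for a curve of degree $n$, which is unique if $n\le q$.

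Let $S=\{P_1,\ldots,P_m\}$, $m\ge2$, be a set of rational points with tangents $T_1,\ldots,T_m$. Let $D$ be the sum of the other rational points. After renumbering, a divisor $G$ supported on $S$ satisfies
\[
G\sim K+sH-E,\qquad E=\sum_{i=1}^m e_iP_i,\qquad q\ge e_1\ge\cdots\ge e_m\ge0 .
\]
We assume $s\ge1$, which holds whenever $\deg G>\deg K$. Let $C(D,G)$ be the code obtained by evaluating $L(G)$ on $D$, and put
\[
d=d(C(D,G)^\perp),\qquad d^*=s(q+1)-\sum e_i,\qquad f=\sum\min\{e_i,s\}.
\]
The dual code consists of the residue vectors of $\Omega(G-D)$. Hence a divisor $0<A\le D$ is the support of a word if and only if
\begin{equation}\label{eq:word}
A+E\sim sH+F\quad\text{for some rational $F\ge0$ disjoint from $A$.}
\end{equation}

\begin{definition}
A curve $\Gamma$ is \emph{admissible} if $\Gamma\cdot X=A+\sum c_iP_i$ with $0\le A\le D$ and $0\le c_i\le q$. We call $(c_i)$ its \emph{contact} and $\sum c_i$ its \emph{total contact}.
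\end{definition}

By \eqref{eq:word}, an admissible curve of degree $s$ with all $c_i\le e_i$ gives a word of weight $s(q+1)-\sum c_i$. No $T_i$ is a component of an admissible curve, and $c_iP_i$ is a subscheme of $\Gamma\cap T_i$. Thus $c_i\le\deg\Gamma$. The components of an admissible curve are admissible. If their degree is at most $q$, they are defined over $\F_{q^2}$ by uniqueness.

\begin{definition}
An effective divisor $W$ has \emph{type} $k$ if $W\sim kH+F$ for some $F\ge0$ disjoint from $W$. It \emph{lies on} $\Gamma$ if $W\le\Gamma\cdot X$. Its \emph{residual} with respect to $\Gamma$ is $W-\min(W,\Gamma\cdot X)$.
\end{definition}

The next two lemmas are of Cayley--Bacharach type. Compare \cite[Lemma 13]{BR} for the first and \cite{EP,GR} for the second.

\begin{lemma}\label{lem:res}
\begin{itemize}
\item[$(1)$] If $W$ has type $k$, its residual with respect to a curve of degree $n$ has type $k-n$.
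\item[$(2)$] Let $k\le1$. A nonzero effective divisor $\sum w_iP_i$ with $w_i\le q+k-i$ whenever $w_i>0$ does not have type $k$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) With $U=\min(W,\Gamma\cdot X)$ we have $W-U\sim(k-n)H+F+(\Gamma\cdot X-U)$.

(2) Suppose it does, and let $j$ be the last index with $w_j>0$. Take the residual with respect to $T_1,\ldots,T_{j-1}$, then $w_j-1$ non-tangent lines through $P_j$, then $q+k-j-w_j$ lines that miss $P_j$. This shows that $P_j$ has type $2-q$. But $P_j$ is a base point of $|K+P_j|$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $1\le u\le v\le q+1$. If $W\ne0$ has type $k=u+v-q-1$ and lies on no curve of degree less than $u$, then $\deg W\ge uv$.
\end{lemma}
\begin{proof}
Let $W\sim kH+F$ as above, and let $\Gamma\cdot X=W+U$ with $U\ge0$ and $n=\deg\Gamma$ minimal. Then $F+U=\Gamma'\cdot X$ with $\deg\Gamma'=n-k$. A common component of $\Gamma$ and $\Gamma'$ would cut out a part of $U$, so it could be removed from $\Gamma$. Hence there is none, and $\deg U\le n(n-k)$ by B\'ezout's theorem. So $\deg W\ge n(u+v-n)$, which is at least $uv$ if $n\le v$.

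Let $n>v$. Put $h(i)=\dim L(iH)/L(iH-W)$, so that $h(i)=\binom{i+2}{2}$ for $-1\le i<v$. By Riemann--Roch,
\[
\deg W-h(v-1)=\dim\frac{L((u-2)H+F)}{L((u-2)H+F-W)}\ge h(u-2),
\]
since $F$ is disjoint from $W$. Thus $\deg W\ge\binom{v+1}{2}+\binom u2\ge uv$.
\end{proof}

Several of our results use the hypothesis
\begin{equation}\label{eq:H}
q\ge\max\{25s^4,\,7ms\}\quad\text{and}\quad e_i\le q-i\ \text{ for all } i.\tag{H}
\end{equation}

\begin{theorem}\label{thm:reduce}
\begin{itemize}
\item[$(1)$] If $e_i\le\max\{s,q+1-i\}$ for all $i$, then $d\ge s(q+1)-f$.
\item[$(2)$] If \eqref{eq:H} holds, then $d=s(q+1)-\mu$, where $\mu$ is the largest total contact of an admissible curve of degree $s$ with all $c_i\le e_i$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $A$ be the support of a word of minimum weight. Cancelling the common part of $E$ and $F$ in \eqref{eq:word} gives a divisor $W=A+E'$ of type $s$ with $0\le E'\le E$. In particular $\deg W\ge s(q+1)$.

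(1) Let $j$ be the number of $i$ with $e_i>s$. If $j=0$ we are done. Otherwise $s<q+1-j$, and the residual $W'$ of $W$ with respect to $T_1+\cdots+T_j$ has type $s-j$. Suppose that $W'$ lies on a curve $\Gamma$ of degree $s-1$. The residual of $W$ with respect to $\Gamma$ has type $1$ and is supported on $P_1,\ldots,P_j$, so it is zero by Lemma~\ref{lem:res}. This contradicts $\deg W\ge s(q+1)$. Lemma~\ref{lem:size} now gives $\deg W'\ge s(q+1-j)$. Hence $\deg A\ge s(q+1)-js-\sum_{i>j}e_i$.

(2) There are $s$ lines $y=\gamma$, with $\gamma+\bar\gamma\neq0$, that avoid $S$. So $\deg A\le s(q+1)<(s+1)(q-m)$. As $A$ has type $s-m$, Lemma~\ref{lem:size} shows that it lies on a curve $\Gamma$ of degree $s$. The residual of $W$ with respect to $\Gamma$ has type $0$, so it is zero by Lemma~\ref{lem:res}. Comparing degrees gives $W=\Gamma\cdot X$.
\end{proof}

For one-point codes, the description of minimum weight words by complete intersections is due to Marcolla and Roggero \cite{MR}.

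\section{Formulas for contact and minimum distance}\label{sec:formulas}
For odd $q$, a \emph{Baer conic} is an image of the conic $2y=x^2$ under $PGU(3,q)$. It is tangent to $X$ at $q+1$ rational points. Every triple can be moved to $\{P_\infty,P_0,(u,v)\}$, and there are three kinds. The triple is \emph{collinear} if $u=0$. It lies on a Baer conic if $u\ne0$ and $v\in\F_q$. Otherwise we call it \emph{general}. A general triple lies on no Baer conic, by Lemma~\ref{lem:park} below.

We call $S$ \emph{simple} if no three of its points are collinear and no two of the lines joining them meet in $X\setminus S$. Pairs and non-collinear triples are simple. So are subsets of a Baer conic: two of the joining lines for $2y=x^2$ meet in an $\F_q$-point, and all $\F_q$-points of $X$ lie on this conic.

\begin{proposition}\label{prop:local}
Assume \eqref{eq:H}, and let $\Gamma$ be admissible of degree at most $s$. Move $P_i$ to $P_0$. Then every branch of $\Gamma$ at $P_i$ satisfies $\ord y\le2\ord x$, and $c_i$ is the sum of $\ord y$ over these branches. In particular $c_i\le 2\mult_{P_i}\Gamma$, and a conic tangent to $X$ at $P_i$ meets $\Gamma$ there with multiplicity at least $c_i$.
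\end{proposition}

\begin{proposition}\label{prop:three}
Assume \eqref{eq:H}, $m=3$ and $p>s^2$. Let $\Gamma$ be irreducible and admissible of degree $n$, where $3\le n\le s$.
\begin{itemize}
\item[$1$.] If $S$ is general, then $c_1+c_2+c_3\le2n$.
\item[$2$.] If $S$ is collinear, $n$ is odd and $c_1+c_2+c_3=2n$, then $n=3$ and $q\equiv2\pmod3$.
\end{itemize}
\end{proposition}

Both propositions are proved in Section~\ref{sec:contact}. The three theorems below are proved in Section~\ref{sec:dist}.

\begin{theorem}\label{thm:all}
Suppose that $e_i\le\max\{s,q+1-i\}$ for all $i$, that $S$ is simple and that $f\le2s$. Then
\[
d=s(q+1)-f
\]
if $s\le q/2$ and $m\le q+1$. The same holds for $s\le\kappa_mq^2$, where $\kappa_m>0$ depends only on $m$.
\end{theorem}

For collinear points we need some notation. Given $n\ge0$ and a vector $(a_i)$ of nonnegative integers, put $a_i'=\min\{a_i,n\}$ and
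\[
M(n;(a_i))=\min\Big\{\sum a_i',\ \ n+\sum\lfloor a_i'/2\rfloor,\ \ 2n-\eta\Big\},
\]
where $\eta=1$ if $n$ is odd and $q\not\equiv2\pmod 3$, and $\eta=0$ otherwise. Let
\[
\mu_{\rm line}=\max\{M(s;(e_i)),\ m+M(s-1;(e_i-1))\},
\]
where the second entry is omitted if $e_m=0$.

\begin{theorem}\label{thm:multi}
Assume \eqref{eq:H} and write $d=s(q+1)-\mu$.
\begin{itemize}
\item[$1$.] For every $S$ we have $\mu\le s\sqrt{2m}+2m$.
\item[$2$.] If $S$ lies on a Baer conic, then $\mu=\min\{f,2s\}$.
\item[$3$.] If $S$ is collinear and $q$ is odd, then $\mu_{\rm line}\le\mu\le\mu_{\rm line}+1$. If also $q\equiv2\pmod3$, then $\mu=\mu_{\rm line}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:three}
Let $m=3$. Assume \eqref{eq:H}, and let $p$ be odd with $p>s^2$. Let $l$ be the number of $i$ with $e_i<s$. Then $d=s(q+1)-\mu$, where $\mu$ is as follows.
\begin{itemize}
\item[$1$.] If $S$ is general, then $\mu=\min\{f,\ 2s+3,\ s+\lfloor(f+l)/2\rfloor\}$.
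\item[$2$.] If $S$ lies on a Baer conic, then $\mu=\min\{f,2s\}$.
\item[$3$.] If $S$ is collinear, then $\mu=\mu_{\rm line}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:open}
We do not obtain a formula for all three-point divisors. The main open case is $f>2s$ with $q<25s^4$, where the Weil bound is too weak for our argument. We also do not treat $s\le0$, the largest values of $s$, or the values of $e_i$ close to $q$ that the hypotheses exclude. We do not know whether $p>s^2$ is needed in Theorem~\ref{thm:three}.
\end{remark}

\section{Proof of Propositions \ref{prop:local}, \ref{prop:three}}\label{sec:contact}
Irreducible curves of higher degree can meet $X$ in rational points only, as shown by Beelen, Datta, Montanucci and Niemann \cite{BDMN}. So it is not enough to consider lines and conics.

Assume \eqref{eq:H}. Let $\Gamma$ be irreducible and admissible of degree $n$, where $2\le n\le s$. Let $\phi:Y\to\Gamma$ be its normalization, of genus $g\le\binom{n-1}{2}$. Let $\bar\phi:\bar Y\to\bar\Gamma$ be the conjugate, and let $\pi:Y\to\bar Y$ and $\bar\pi:\bar Y\to Y$ be the $q$-th power maps. The map $\Phi(w,w')=(\bar\pi w',\pi w)$ is the Frobenius map of an $\F_q$-structure on $Y\times\bar Y$, namely the Weil restriction of $Y$. Consider the $\Phi$-stable divisor
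\[
Z:\quad\beta(\phi(w),\bar\phi(w'))=0 .
\]
It has degree $n$ over each factor. It contains no fibre, since $\Gamma$ is not a line.

\begin{lemma}\label{lem:split}
$Z$ is the sum of the graphs of $n$ distinct isomorphisms $\tau_i:Y\to\bar Y$, and each graph is $\Phi$-stable.
\end{lemma}
\begin{proof}
Let $\Pi\cong Y$ be the graph of $\pi$. The restriction of $Z$ to $\Pi$ is $\phi^*X$, and the part of it over $S$ has degree at most $mn$. Its other points are simple and rational. Hence they are smooth points of $Z$ fixed by $\Phi$. Call them \emph{good}.

Let $V$ be a component of $Z$, with degrees $a,a'$ over $Y,\bar Y$ and arithmetic genus $g_V$. Replacing $V$ by $\Phi V$, we may assume $a\ge a'$. Put $\Delta=2aa'-V^2$. The Hodge index theorem \cite[Exercises V.1.9, V.1.10]{Hartshorne} gives $\Delta\ge0$ and
\[
V\cdot\Pi\ge aq+a'-\sqrt{2gq\Delta}\ge aq+1-(\Delta+g/2)\sqrt q .
\]
The adjunction formula gives
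\[
\Delta+2g_V=2(a-1)(a'-1)+2g(a+a')\le2(a-1)^2+4ag.
\]
With $k=\max\{1,a-1\}$ we have
\[
2(a-1)^2+4ag+g/2\le k\,(2(n-1)+8.5g)\le4.25\,kn^2\le0.85\,k\sqrt q .
\]
Since $mn<0.15q$, the curve $V$ contains more than $(a-k)q+1+2g_V\sqrt q$ good points. In particular it contains one, so $\Phi V=V$ and $V$ has multiplicity one in $Z$. Thus $V$ is a geometrically irreducible curve over $\F_q$. By the Weil bound it has at most $q+1+2g_V\sqrt q$ smooth $\F_q$-points. Therefore $a=k$, which means $a=a'=1$.
\end{proof}

Stability under $\Phi$ says that $\tau_i\bar\pi\tau_i=\pi$. Put $\sigma_i=\bar\pi\tau_i$. Then $\sigma_i^2=\bar\pi\pi$, so $\sigma_i$ acts as an involution on the rational points of $Y$. The automorphism $\delta_{ik}=\tau_i^{-1}\tau_k$ acts on them as $\sigma_i\sigma_k$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
The claim is clear for lines, so let $\Gamma$ be as above. Let $P\in\Gamma\cap X$, moved to $P_0$, let $T$ be the tangent $y=0$, and let $B=\phi^{-1}(P)$. For $b\in B$ we have $\tau_ib=\pi b$ for some $i$. Then $\sigma_ib=\sigma_i^2b$, so $b$ is fixed by $\sigma_i$ and is rational. Restricting $Z$ to $Y\times\{\pi b\}$ gives
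\begin{equation}\label{eq:tangent}
\phi^*T=\sigma_1b+\cdots+\sigma_nb .
\end{equation}
For $b,b'\in B$ it follows that $\ord_{b'}y=\#\{i:\sigma_ib=b'\}$. The right side is symmetric in $b,b'$. So $y$ has the same order $\epsilon\le n$ on all branches at $P$, and this is also the order of $y^q+y-x^{q+1}$.

Let $x_b,y_b$ be the expansions of $x,y$ in a rational local parameter at $b$. Near $(b,\pi b')$, Lemma~\ref{lem:split} reads
\begin{equation}\label{eq:local}
y_b(t)+\bar y_{b'}(t')-x_b(t)\bar x_{b'}(t')=\text{unit}\cdot\prod_{\sigma_ib=b'}(t'-\lambda_it-\cdots).
\end{equation}
The right side has order $\epsilon$, and the mixed terms on the left cannot cancel. Hence $\ord_bx+\ord_{b'}x\ge\epsilon$. Take $b'=b$. The last claim follows because a conic tangent to $X$ at $P_0$ has its equation in the ideal $(y,x^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Suppose that we are in one of the cases
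\begin{itemize}
\item[(I)] $S$ is general and $c_1+c_2+c_3>2n$;
\item[(II)] $S$ is collinear, $n$ is odd and $c_1+c_2+c_3=2n$.
\end{itemize}
Then $c_j>\mult_{P_j}\Gamma$ for each $j$. In case (I), the conic through $P_3$ tangent to $X$ at $P_1,P_2$ gives $c_1+c_2+\mult_{P_3}\Gamma\le2n$, and similarly for the other points. In case (II), $\sum\mult_{P_j}\Gamma\le n$ forces $c_j=2\mult_{P_j}\Gamma\le n-1$, so no $c_j$ is zero.

Let $B_j=\phi^{-1}(P_j)$ and $r_j=|B_j|$, and write $\phi^*T_j=\epsilon_j\sum_{b\in B_j}b+R_j$. Then $c_j=r_j\epsilon_j$ and $2\le\epsilon_j<p$. Call $P_j$ \emph{ordinary} if $\epsilon_j=2$ and all branches at $P_j$ are smooth.

\medskip\noindent
\emph{Step 1. The automorphisms $\delta_{ik}$, $i\ne k$, are distinct.}

Let $\delta=\delta_{ik}$. For general $w$, the line through $\phi(w)$ and $\phi(\delta w)$ has equation $\beta(\,\cdot\,,\bar\phi(\tau_kw))=0$. As $\bar\phi$ is birational, $\delta$ determines $k$, and then $i$.

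\medskip\noindent
\emph{Step 2. $P_j$ is ordinary, unless $g=0$, $r_j=1$ and $\epsilon_j=n$.}

For $b\in B_j$ and $w$ in $\phi^*T_j$, the \emph{slopes at $(b,w)$} are the derivatives $\lambda_i$ at $b$ of those $\tau_i$ with $\sigma_ib=w$. Suppose that $g\ge1$, or that these $\sigma_i$ all agree at a second point. The latter holds if $w\ne b$, since $\sigma_iw=b$. Then $\delta_{ik}$ is determined by its derivative $\lambda_k/\lambda_i$ at $b$. For $g=0$ this is clear. For $g\ge1$, a failure would give an automorphism of order $p$ fixing $b$. By Riemann--Hurwitz this forces $p\le2g+1\le n^2$.

It follows that the set of slopes is not invariant under multiplication by any $\zeta\ne1$. Otherwise the pairs $(\lambda,\zeta\lambda)$ and $(\zeta\lambda,\zeta^2\lambda)$ would contradict Step 1.

The lowest form of \eqref{eq:local} is $\alpha t^\epsilon+\alpha't'^\epsilon+\alpha''(tt')^{\epsilon/2}$ with $\alpha\alpha'\neq0$. The last term is present only if $\ord_bx=\ord_{b'}x=\epsilon/2$. The slopes are invariant under the $(\epsilon/2)$-th roots of unity if it is present, and under the $\epsilon$-th roots otherwise. So $P_j$ is ordinary if $g\ge1$ or $r_j\ge2$.

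Next let $w$ be in $R_j$, and choose $b\in B_j$ with $a=\ord_bx<\epsilon$. Near $(b,\pi w)$ the equation of $Z$ is
\[
\overline{(y/x)}_w(t')-x_b(t)+y_b(t)\overline{(1/x)}_w(t')=0 .
\]
It is a product of $a$ graphs, so its lowest form is $\alpha t'^a-\alpha't^a$. Hence $a=1$, $\epsilon=2$, and $w$ is a simple point of $R_j$. This proves the claim.

At an ordinary point, these lowest forms also show that
\begin{equation}\label{eq:slopes}
\text{the sum of the slopes at $(b,w)$ is }\ x_b'(0)\,\theta_w
\end{equation}
for every $w$ in $\phi^*T_j$, where $\theta_w\ne0$ does not depend on $b$.

\medskip\noindent
\emph{Step 3. The case $g\ge1$.}

Let $b\ne b'$ be in $B_j$. There are $4r_j+\deg R_j$ pairs $(i,k)$ with $\sigma_ib'=\sigma_kb$. They give distinct automorphisms $\delta_{ik}$ taking $b$ to $b'$. Those with $\sigma_kb$ in $R_j$ have equal derivatives by \eqref{eq:slopes}, so $\deg R_j\le1$. Thus each $r_j$ equals $1$ or $r=\lfloor n/2\rfloor$.

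Let $n\ge4$. Then $\sum r_j\ge2r+1>r+2$, so we may assume $r_1=r_2=r$. The branches at each of these points are mutually tangent, so $g\le\binom{n-1}{2}-2r(r-1)$. This forces $n=2r+1$ and $g\le r$. Each point of $B_1\cup B_2$ now has a stabilizer of order at least $4r+1\ge9$, so $g\ge2$. The conics tangent to $X$ at $P_1,P_2$ cut out a pencil of degree at most $2n-4r=2$. Hence $Y$ is hyperelliptic.

Let $\mathcal G\subset PGL_2$ be the group induced by $\operatorname{Aut}Y$ on the quotient line. It acts faithfully on the $2g+2\le2r+2<p$ branch points. So its order is prime to $p$, and its point stabilizers are cyclic of order at most $2r+2<4r+1$. Therefore the hyperelliptic involution fixes each point of $B_1\cup B_2$. This gives $2r\ge4$ branch points whose stabilizers in $\mathcal G$ have order at least $2r+1\ge5$. Now $\mathcal G$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and the only possibility is $A_5$ with $r=2$. But then these points lie in an orbit of size $12$, while there are at most $6$ branch points.

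So $n=3$ and $g=1$, and we are in case (II). Say $\sigma_1,\sigma_2$ fix $b\in B_1$. Since $\sum\tau_iw$ is a line section for all $w$, the linear parts $\alpha,\alpha'\in\operatorname{End}Y$ of $\delta_{12},\delta_{13}$ satisfy $1+\alpha+\alpha'=0$. Both have degree one, so $\alpha^2+\alpha+1=0$. Hence the ratio $\lambda_2/\lambda_1$ of the slopes at $(b,b)$ has order $3$. The relation $\bar\tau_i\tau_i=1$ gives $\lambda_i^{q+1}=1$. Thus $3$ divides $q+1$, as claimed.

\medskip\noindent
\emph{Step 4. The case $g=0$ does not occur.}

Here $\tau_i$ is a M\"obius map and $\sigma_i(t)=\overline{\tau_i(t)}$. The fixed set of $\sigma_i$ is a \emph{circle} (a Baer subline) of $\PP^1(\F_{q^2})$. The circles through $\infty$ are the affine $\F_q$-lines in $\F_{q^2}$. We use two facts.
\begin{itemize}
\item[(a)] No $\delta_{ik}$ has order two, by Step 1. So no $\delta_{ik}$ interchanges two points. Any two points of $B_j$ are interchanged by some $\sigma_k$, so none of the $n$ circles contains two points of $B_j$.
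\item[(b)] The points on two or more of the circles are exactly the points of $B_1\cup B_2\cup B_3$, because $\Gamma$ is admissible.
\end{itemize}

Suppose that $P_1$ is not ordinary, with $B_1=\{\infty\}$. Then $P_2,P_3$ are ordinary. Otherwise all $\sigma_i$ would fix a second point, and the slope argument of Step 2 would give $n=2$. The circles are $n$ lines, and by (a) and (b) each meets at most two others. By the lowest form in Step 2, a slope occurs at most twice, and only once if $n$ is odd. So $n\le4$. If $n=4$, two slopes have ratio $-1$, contrary to (a). If $n=3$, the lines form a triangle, but $r_2+r_3=2$.

Hence all three points are ordinary. So $r_1+r_2+r_3\ge n$, with equality only in case (II). Let $r_1$ be the largest $r_j$.

\emph{Case $r_1\ge3$.} Choose a coordinate in which the support $N$ of $\phi^*T_1$ avoids $\infty$. Let $b\in B_1$, $\sigma_ib=w\ne b$ and $\lambda=\tau_i'(b)$. Then
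\[
\lambda\,\tau_i'(w)=\Big(\frac{\bar w-\bar b}{w-b}\Big)^2\quad\text{and}\quad\lambda\,\overline{\tau_i'(w)}=1,
\]
so $\lambda(w-b)^2\in\F_q$. By \eqref{eq:slopes}, $x_b'(0)\theta_w(w-b)^2\in\F_q^*$ for all $b\in B_1$ and $w\in N\setminus\{b\}$. Thus the square of the cross-ratio $(b,b';w,w')$ lies in $\F_q$ for distinct points $b,b'\in B_1$ and $w,w'\in N$. Move three points of $B_1$ to $0,1,\infty$. Every other $w\in N$ then has $w^2,(w-1)^2\in\F_q$. Hence $N\subset\PP^1(\F_q)$.

Each $\tau_i$ maps $0,1,\infty$ into $N$, so it is defined over $\F_q$. Thus $\tau_i^2=1$, and $\tau_i\ne1$ by (a). The conjugation $\rho(t)=\bar t$ commutes with all $\sigma_i$. By (b) and \eqref{eq:tangent} it permutes the sets $B_j$, and it fixes $B_1$. As $r_2+r_3\ge n-r_1\ge3$, we may assume that $B_2$ contains two points. They are the two fixed points of some $\delta_{ik}\neq1$, which commutes with $\rho$. So $\rho$ preserves each $B_j$. A circle through $b$ also contains $\rho b$, so $\rho$ fixes each $B_j$ pointwise by (a).

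The graph of an involution $\tau_i$ is given by a symmetric bilinear form. So $\beta(\phi(t),\bar\phi(t'))$ is symmetric in $t,t'$. Evaluating at points of $B_1,B_2,B_3$ gives coordinate vectors for the $P_j$ such that all $\beta(P_j,\bar P_k)$ lie in $\F_q$. The product $\beta(P_1,\bar P_2)\beta(P_2,\bar P_3)\beta(P_3,\bar P_1)$ is well defined up to $\F_q^*$, and it equals $\bar v$ for the triple $P_\infty,P_0,(u,v)$. Hence $S$ lies on a Baer conic, a contradiction.

\emph{Case $r_1=2$.} Let $B_1=\{b,b'\}$. By (a), the two $\sigma_i$ that fix $b$ send $b'$ into $R_1$. So $n\ge6\ge\sum r_j$. This forces $n=6$ in case (II), where $n$ is odd.

\emph{Case $r_1=1$.} Then $n=3$ and $S$ is collinear. Write $\phi^*T_j=2b_j+w_j$. Each $b_j$ is on exactly two circles, and two circles share at most two points. So some two circles share exactly one point, say $b_1=\infty$. We may take
\[
\sigma_1t=\bar t+a,\qquad\sigma_2t=\bar t+a',\qquad\sigma_3t=k/\bar t,
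\]
where $a\ne a'$ have trace zero. Then $w_1=0$. The three tangents are concurrent, so the cubics $(t-b_j)^2(t-w_j)$, $j=2,3$, differ by a multiple of $t$. Therefore
\[
2b_2+w_2=2b_3+w_3 .
\]
If $b_2,b_3$ are on the same line, say the first, then $w_j=b_j+a'-a$ and $3b_2=3b_3$, which is false. Otherwise each line meets the third circle once. The map $t\mapsto-\bar t$ preserves all three circles, so we may take $b_2=a/2$ and $b_3=a'/2$. These have equal norm, so $a'=-a$. Then $w_2=-3a/2=-w_3$, and the equation gives $a=a'=0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:all}, \ref{thm:multi}, \ref{thm:three}}\label{sec:dist}
Following Park, we build admissible curves from lines and conics. We use his conics.

\begin{lemma}[{\cite[Lemma 5.4]{Park}}]\label{lem:park}
Let $(u,v)$ be a rational point of $X$ with $u\ne0$ and $v\notin\F_q$. The conic $vx^2=u^2y$ cuts out $2P_\infty+2P_0$ and $2q-2$ further distinct rational points. There are at least $(q^2-1)/2$ such conics.
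\end{lemma}

Let $\cF_{ij}$ be the corresponding family of conics for the pair $P_i,P_j$. Let $\cF_i$ consist of the $q^2$ rational lines through $P_i$ other than $T_i$. In coordinates with $P_1=P_\infty$ and $P_2=P_0$, let $\cF_0$ consist of the $q^2-q$ lines $y=\gamma$ with $\gamma+\bar\gamma\ne0$. The members of any one family are disjoint on $X$ outside the base points.

\begin{lemma}\label{lem:extend}
Let $2n\le q$ and $m\le q+1$. Given an admissible curve and one of these families, we can add a member of the family that meets $S$ only in its base points and keeps the curve admissible, provided that the resulting degree is at most $n$.
\end{lemma}
\begin{proof}
Each point to be avoided excludes at most one member. For $\cF_{ij}$ there are at most $m-2+(n-2)(q+1)<(q^2-1)/2$ such points. For $\cF_0$ there are at most $m-2+(n-1)(q+1)<q^2-q$, and for $\cF_i$ at most one more.
\end{proof}

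\begin{lemma}\label{lem:simple}
Let $S$ be simple and let $s$ be in one of the ranges of Theorem~\ref{thm:all}. If $0\le c_i\le\min\{s,q\}$ and $\sum c_i\le2s$, then some admissible curve of degree $s$ has contact $(c_i)$.
\end{lemma}
\begin{proof}
List the indices in order, with $i$ repeated $c_i$ times, and deal them cyclically into $s$ boxes. Each box gets at most two indices, and they are distinct. Use a line of $\cF_0$ for an empty box, a line of $\cF_i$ for a box $\{i\}$, and a conic of $\cF_{ij}$ for two boxes $\{i,j\}$. If one box $\{i,j\}$ is left over, use the line $P_iP_j$. The union of these joining lines is admissible because $S$ is simple. In the first range Lemma~\ref{lem:extend} supplies the other curves.

For the second range we may assume that $q$ is large in terms of $m$, by decreasing $\kappa_m$. Discard the $O(m^2q)$ members that meet a joining line in a point of $X$ other than a base point. Let $N$ be the number of families. We need at most $q$ members from each family except $\cF_0$. We treat the families in turn, with $\cF_0$ last.

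Suppose that each untreated family has at least $\kappa q^2$ members that avoid the chosen curves on $X\setminus S$. Choose $q$ such members of the next family at random. A tuple with one available member from each later family meets at most $2Nq$ members of this family on $X\setminus S$. So it avoids the chosen ones with probability at least
\[
\Big(1-\frac{2Nq}{\kappa q^2-q}\Big)^q\ge\kappa'>0,
\]
where $\kappa'$ depends only on $\kappa$ and $N$. For some choice a proportion at least $\kappa'$ of the tuples survives, and hence so does this proportion of each later family. At the end at least $\kappa_mq^2$ lines of $\cF_0$ remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Theorem~\ref{thm:reduce}(1), and Lemma~\ref{lem:simple} with $c_i=\min\{e_i,s\}$.
\end{proof}

For collinear points we also need a cubic.

\begin{lemma}\label{lem:cubic}
Let $q$ be odd with $q\equiv2\pmod3$, and let $P,P',P''$ be distinct collinear rational points of $X$. Some cubic cuts out $2P+2P'+2P''$ and $3q-3$ further distinct rational points, none of them on the line $PP'$.
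\end{lemma}
\begin{proof}
It suffices to treat one triple. Use the model $u^{q+1}+v^{q+1}=1$ of $X$, and let $\Gamma$ be the elliptic curve $u^3=1+3v^2$. Cubing permutes $\F_q$, so $|\Gamma(\F_q)|=q+1$. Translation by the point $Q_0=(1,0)$ of order two is
\[
(u,v)\mapsto(u',v')=\Big(\frac{u+2}{u-1},\ \frac{-3v}{(u-1)^2}\Big),
\]
and $uu'+vv'=1$. So the coset $\Sigma=\{Q:\bar Q=Q+Q_0\}$ of $\Gamma(\F_q)$ consists of $q+1$ rational points of $X$.

Let $\omega$ be a primitive cube root of unity. The map $(u,v)\mapsto(\omega u,v)$ preserves $\Gamma$ and $X$. Since $-3$ is not a square in $\F_q$, the group $\Gamma(\F_q)$ meets its image trivially. So any two of the three images of $\Sigma$ share at most one point, and $\Gamma\cap X$ has at least $3q$ rational points. The two curves are tangent at the collinear points $(\omega^j,0)$. B\'ezout's theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:line}
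Assume \eqref{eq:H}. Let $q$ be odd, let $S$ lie on a line $\Lambda$, and let $n\le s$. Suppose that $0\le c_i\le n$, $\sum\lceil c_i/2\rceil\le n$ and $\sum c_i\le2n-\eta$. Then there is a curve $\Gamma$ of degree $n$ with contact $(c_i)$ such that $\Gamma+\Lambda$ is admissible.
\end{lemma}
\begin{proof}
Give $P_i$ exactly $\lfloor c_i/2\rfloor$ tokens of value $2$, and one of value $1$ if $c_i$ is odd. Add tokens of value $0$, belonging to no point, to make $n$ in all.

Suppose that $n$ is odd. If all tokens have value $2$, then $\eta=0$. In that case remove one token from each of three points having the most, and use the cubic of Lemma~\ref{lem:cubic}. Otherwise remove a token of value $0$ or $1$, choosing the one at $P_i$ if $c_i=n$, and use a line for it.

An even number of tokens now remains, and no point holds more than half of them. So we can pair them with no pair at a single point. Use a conic of $\cF_{ij}$ for a pair of $2$'s, and two lines for a pair without a $2$. If two of the other pairs have their $2$'s at different points, regroup them into a conic and two lines. Thus all pairs of values $(2,1)$ and $(2,0)$ have their $2$ at one point. We take this point to be $P_\infty$, and $\Lambda$ to be $x=0$.

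Fix $\theta\ne0$ with $\bar\theta=-\theta$. The conics $y=x^2/2+\theta x+\gamma$ are disjoint in the affine plane, and they meet $X$ where
\[
(x-x^q+\theta)^2=\theta^2-2(\gamma+\bar\gamma).
\]
If the right side is $a^2\theta^2$ with $a\in\F_q^*$, this gives $2q$ distinct rational points, and the contact at $P_\infty$ is $2$. For $a=1$ the conic passes through $(0,\gamma)$, which can be any affine point of $\Lambda\cap X$. For each $a\ne\pm1$ there are $q$ such conics, and they contain no affine point of $\Lambda\cap X$. These conics serve for the pairs $(2,1)$ and $(2,0)$.

Start with $\Lambda$ and either the cubic or these conics, and add the other curves by Lemma~\ref{lem:extend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We use Theorem~\ref{thm:reduce}(2). Let $\Gamma$ be admissible of degree $s$ with $c_i\le e_i$. Then $\sum c_i\le f$. Every component of $\Gamma$ meets $D$, so $\Gamma$ is reduced.

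Case 1. Move $P_i$ to $P_0$ and give $x,y$ the weights $1,2$. The weighted order of the equation of $\Gamma$ is its intersection multiplicity at $P_i$ with a general conic $y=\alpha x^2$. By Proposition~\ref{prop:local} this is at least $c_i$. So a general polar of $\Gamma$ has weighted order at least $c_i-2$. By the same proposition it meets $\Gamma$ at $P_i$ with multiplicity at least $c_i(c_i-2)/2$. The polar has no component in common with $\Gamma$, so $\sum c_i(c_i-2)\le2s(s-1)$. Hence $\sum(c_i-1)^2\le2s^2+m$, and the Cauchy--Schwarz inequality gives $\sum c_i\le s\sqrt{2m}+2m$.

Case 2. The Baer conic is tangent to $X$ at a point of $D$, so it is not a component of $\Gamma$. Proposition~\ref{prop:local} and B\'ezout's theorem give $\sum c_i\le2s$. The value $\min\{f,2s\}$ is attained by Lemma~\ref{lem:simple}.

Case 3. Let $\Lambda$ be the line containing $S$. By Proposition~\ref{prop:local}, an admissible curve of degree $n\le s$ that does not contain $\Lambda$ satisfies
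\begin{equation}\label{eq:line}
\sum\lceil c_i/2\rceil\le n .
\end{equation}
The largest $\sum c_i$ subject to $c_i\le\min\{a_i,n\}$, \eqref{eq:line} and $\sum c_i\le2n-\eta$ is $M(n;(a_i))$. Dropping the last condition increases this by at most $\eta$. The line $\Lambda$ occurs in $\Gamma$ at most once, and not at all if $e_m=0$. Applying the above to $\Gamma$ or to $\Gamma-\Lambda$ gives the upper bounds for $\mu$. Lemma~\ref{lem:line} gives $\mu\ge\mu_{\rm line}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Case 1. Let $\Theta_i$ be the unique conic through $P_i$ that is tangent to $X$ at the other two points. By Lemma~\ref{lem:park} it is admissible, with contact $1$ at $P_i$ and total contact $5$. Every other irreducible admissible curve of degree $n\le s$ has total contact at most $2n$. This is clear for $n\le2$, and it is Proposition~\ref{prop:three} for $n\ge3$.

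Let $\Gamma$ be admissible of degree $s$ with $c_i\le e_i$, and suppose it contains exactly $\nu$ of the $\Theta_i$. Then $\sum c_i\le2s+\nu\le2s+3$. If $\Gamma$ contains $\Theta_i$, then $c_i\le s-1$. So $\sum c_i\le f-\max\{0,\nu-l\}$. Adding the two bounds gives $2\sum c_i\le2s+f+l$. Hence $\mu$ is at most the stated minimum.

If this minimum is at most $2s$, it is attained by Lemma~\ref{lem:simple}. Otherwise write it as $2s+\nu$, and let $I$ consist of the last $\nu$ indices. Put $\chi_i=1$ for $i\in I$ and $\chi_i=0$ otherwise. Then
\[
\sum\min\{e_i,s-\chi_i\}=f-\max\{0,\nu-l\}\ge2s+\nu .
\]
Choose $0\le c_i\le\min\{e_i,s-\chi_i\}$ with sum $2s+\nu$. The three numbers $c_i'=c_i-2\nu+\chi_i$ are at most $s-2\nu$ and have sum $2(s-2\nu)$. So they are nonnegative, as is $s-2\nu$. Deal $(c_i')$ into $s-2\nu$ boxes as in Lemma~\ref{lem:simple}. By B\'ezout's theorem, the conics $\Theta_i$ for $i\in I$ and the required joining lines meet one another only in $S$. Lemma~\ref{lem:extend} completes their union to an admissible curve of degree $s$ with contact $(c_i)$.

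Case 2 is contained in Theorem~\ref{thm:multi}.

Case 3. Let an admissible curve of odd degree $n\le s$, not containing the line through $S$, have total contact $2n$. By \eqref{eq:line}, the total contact of each component is twice its degree. Some component has odd degree, and it is not a line. Proposition~\ref{prop:three} gives $q\equiv2\pmod3$. So the condition $\sum c_i\le2n-\eta$ in the previous proof always holds, and $\mu=\mu_{\rm line}$.
\end{proof}

\section{Appendix}
We restate the two-point formula in our notation. Park's $a_0+b_0$ is our $s$, and his $a_1,b_1$ are our $e_1,e_2$.

\begin{theorem}[{\cite[Theorem 3.3]{Park}}]
Let $m=2$. Suppose that $\deg G>\deg K+q$, or that $\deg G\ge\deg K$ and $G$ is not equivalent to a multiple of $P_1$ or $P_2$. Then $d=s(q+1)-f$, except that $d=(s-1)q$ when $e_1=e_2=q>s$.
\end{theorem}

For $m=2$, the hypothesis of Theorem~\ref{thm:reduce}(1) excludes exactly this exceptional case.

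\begin{example}
Assume the hypotheses of Theorem~\ref{thm:three}, and let all $e_i\ge s$. The table gives $\mu=s(q+1)-d$. The direct analogue of the two-point formula would be $\mu=3s$.
\begin{center}
\begin{tabular}{|l|cccccccc|}
\hline
$s$&1&2&3&4&5&6&7&8\\ \hline
general triple&2&5&7&10&12&15&17&19\\
triple on a Baer conic&2&4&6&8&10&12&14&16\\
collinear triple, $q\equiv2\pmod3$&3&4&7&9&11&13&15&17\\
collinear triple, $q\equiv1\pmod3$&3&4&7&8&11&12&15&16\\ \hline
\end{tabular}
\end{center}
\end{example}

\begin{example}
Under the same hypotheses, take a general triple, $s\ge7$ and $e_1=e_2=e_3=s-1$. Theorem~\ref{thm:three} gives
\[
d=d^*+s-6 .
\]
By \cite[Lemma 13]{BR}, each $E+P_i$ imposes independent conditions on curves of degree $s$. So $|sH-E|$ has no base point in $S$. This system embeds $X\setminus S$, since it includes the curves that contain $T_1+T_2+T_3$. By Bertini's theorem it has a reduced member disjoint from $S$ over some extension field. Over that field, with all points outside $S$ used for evaluation, the code defined by $G$ has distance $d^*$. The shift bound and the order bound along the points of $S$ do not change under extension of the field. So they give only $d^*$, and they miss the true distance by $s-6$.
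\end{example}

\begin{thebibliography}{99}
\bibitem{BR} E.~Ballico and A.~Ravagnani, A zero-dimensional approach to Hermitian codes, arXiv:1202.0894.
\bibitem{Beelen} P.~Beelen, The order bound for general algebraic geometric codes, \emph{Finite Fields Appl.} 13 (2007).
\bibitem{BDMN} P.~Beelen, M.~Datta, M.~Montanucci and J.~Niemann, Intersection of irreducible curves and the Hermitian curve, arXiv:2407.13521.
\bibitem{CT} C.~Carvalho and F.~Torres, On Goppa codes and Weierstrass gaps at several points, \emph{Des. Codes Cryptogr.} 35 (2005).
\bibitem{Couvreur} A.~Couvreur, The dual minimum distance of arbitrary-dimensional algebraic-geometric codes, \emph{J. Algebra} 350 (2012).
\bibitem{DKP} I.~Duursma, R.~Kirov and S.~Park, Distance bounds for algebraic geometric codes, \emph{J. Pure Appl. Algebra} 215 (2011).
\bibitem{EP} Ph.~Ellia and Ch.~Peskine, Groupes de points de $\PP^2$: caract\`ere et position uniforme, Lecture Notes in Math. 1417, Springer, 1990.
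\bibitem{GR} S.~Greco and G.~Raciti, The L\"uroth semigroup of plane algebraic curves, \emph{Pacific J. Math.} 151 (1991).
\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem{HK} M.~Homma and S.~J.~Kim, The complete determination of the minimum distance of two-point codes on a Hermitian curve, \emph{Des. Codes Cryptogr.} 40 (2006).
\bibitem{MR} C.~Marcolla and M.~Roggero, Minimum-weight codewords of the Hermitian codes are supported on complete intersections, arXiv:1605.07827.
\bibitem{MSW} G.~L.~Matthews, D.~Skabelund and M.~Wills, Triples of rational points on the Hermitian curve and their Weierstrass semigroups, arXiv:2005.09706.
\bibitem{Park} S.~Park, Minimum distance of Hermitian two-point codes, \emph{Des. Codes Cryptogr.} 57 (2010); arXiv:0902.0135.
\end{thebibliography}

\end{document}
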